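# Edge Contact Forces and the Synthesis of Higher Gradient Continua by Periodic Trusses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider trusses obtained by repeating one cell of Hookean bars with period $\varepsilon$, the stiffnesses being powers of $\varepsilon$. We ask which $N$-th gradient energies they produce, in large deformations, as $\varepsilon$ tends to zero. For objective, coercive, semialgebraic densities which are convex in the highest gradient, we give a necessary and sufficient condition: the density must be a concave function of some power of its internal length. For a complete second gradient material this means that homogeneous deformations carry neither edge forces nor double forces. The obstruction applies to nonlinear springs and to composites with a fixed cell as well. It disappears if the natural length of a single bar of the cell may depend on $\varepsilon$: every density of the class is then obtained exactly.

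## 1. Introduction

A continuum whose energy depends on higher gradients of the placement transmits contact actions which have no place in Cauchy's theory. Answering a question of Noll and Virga [2], dell'Isola and Seppecher [1] showed that edge forces cannot occur without the double forces of Germain [3], and that both are represented by a tensor of order three. They proposed to understand such actions as limits of ordinary forces of short range. The structure of contact actions has since been studied at every order [4], [5]. These results do not say which of the continua so described can be built from ordinary elastic elements.

This is the *synthesis problem*. In the form given to it in [6], one prescribes an energy and looks for a cell of bars and pivots whose periodic repetition has that energy in the limit.

In linear elasticity, Camar-Eddine and Seppecher [7] proved that every objective, nonnegative, lower semicontinuous quadratic functional is a limit of three-dimensional composites. A closure theorem of this kind lets the geometry become more and more intricate along the sequence, so it does not tell what the repetition of one cell can do. Periodic linear frames are homogenized in [8]. It was pointed out in [9] that the known examples never couple the strain with its gradient, and a coupling was obtained there under special assumptions on the positions of the nodes.

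In large deformations, particular structures have been treated rigorously, see for instance [10]. An architecture for a *complete* plane second gradient continuum, whose energy controls the whole second gradient, was proposed in [11], but its homogenization was left open. The synthesis of prescribed second gradient energies at finite strain is stated as an open problem in [12], even in one dimension.

We solve the problem for a large class of densities $\Psi(\nabla u,\dots,\nabla^N u)$, for every order $N$, and for beams, sheets and solids alike. We show that:

(i) if $\Psi$ is the limit of a structure with a fixed cell, then for some $M$ the quantity $\Psi(\nabla u,\sigma\nabla^2u,\dots,\sigma^{N-1}\nabla^Nu)$ is a concave function of $\sigma^M$ (Theorem 1);

(ii) conversely, every density of the class with this property is exactly the limit of a truss with a fixed cell (Theorem 3);

(iii) every density of the class is such a limit if one bar of the cell is lengthened by the factor $1+\varepsilon$ (Theorem 4);

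(iv) a complete second gradient material can be built from a fixed cell if and only if its hyperstress vanishes in homogeneous deformations (Theorem 5);

(v) the equilibria of these trusses under edge forces and double forces converge to those of the continuum (Theorem 6).

Two ingredients are not new. The first is the concavity of a minimum energy with respect to the stiffnesses, which we combine with a change of scale. The second is the universality of linkages, due to Kempe [13], Kapovich and Millson [14], King [15] and Abbott [16]. Milton [17] used linkages to prescribe the affine motions of a periodic material with one degree of freedom, and his is the closest earlier construction.

The main point here is that the concavity in (i) is also sufficient. A cell which does not contain the number $\varepsilon$ can offer to its springs all the tangents of a concave function. Minimization of the energy then selects the tangent which corresponds to the actual period.

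## 2. Hypotheses and Notations

We fix integers $N\ge2$, $d\ge2$ and $1\le m\le d$. The body has dimension $m$ and moves in $\mathbb R^d$. We identify $\mathbb R^m$ with $\mathbb R^m\times\{0\}$ and denote the inclusion by $\iota$.

A *jet* is a family $\xi=(\xi_\beta)$ of vectors of $\mathbb R^d$, indexed by the multi-indices $\beta\in\mathbb N^m$ with $1\le|\beta|\le N$. We write $\xi_k$ for its part of order $k$, and $\xi'=(\xi_2,\dots,\xi_N)$. Norms are Euclidean. The jet of a map $u$ is $Ju=(\partial^\beta u)$. For $\sigma>0$ we set

$$\sigma\star\xi=(\xi_1,\sigma\xi_2,\dots,\sigma^{N-1}\xi_N).$$

Since inextensible bars have a finite reach, we fix a number $R>\sqrt m$, as large as we please, and work in $\Xi=\{\xi:|\xi_1|\le R\}$.

DEFINITION 1. *A continuous function $\Psi:\Xi\to[0,\infty[$ is an admissible density if:*

(H1) *it is invariant under the action of $O(d)$ on the vectors $\xi_\beta$, and $\Psi(J\iota)=0$;*

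(H2) *it is convex in $\xi_N$, and for some $p>1$ and $c,C>0$,*
$$c|\xi'|^p-C\le\Psi(\xi)\le C(1+|\xi'|^p);$$

(H3) *it is semialgebraic, that is, its graph is described by finitely many polynomial equations and inequalities.*

*For a bounded Lipschitz domain $V\subset\mathbb R^m$ we set*

$$F(u,V)=\int_V\Psi(Ju)\,dx\quad\text{if }u\in W^{N,p}(V;\mathbb R^d)\text{ and }|\nabla u|\le R\text{ a.e.},$$

*and $F(u,V)=+\infty$ otherwise.*

*Remark.* (H1) holds for any limit of stress-free trusses. (H3) allows polynomials, quotients, radicals, maxima and minima. No convexity is required in the lower gradients.

DEFINITION 2. *A cell is a finite graph whose nodes are distinct points of $\mathbb R^d$, one of them the origin. Each bar $b$ has ends $P_b,Q_b$, a natural length $\ell_b$, a coefficient $\kappa_b>0$ and an exponent $\alpha_b\ge0$. The energy of a placement $z$ of the nodes is*

$$e_\varepsilon(z)=\sum_b\kappa_b\,\varepsilon^{-\alpha_b}\Big(\frac{|z(P_b)-z(Q_b)|}{\ell_b}-1\Big)^2.$$

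*The cell is fixed if $\ell_b=|P_b-Q_b|$ for every bar. It is tuned if this holds for all bars but one, for which $\ell_b=(1+\varepsilon)|P_b-Q_b|$. No other datum depends on $\varepsilon$.*

DEFINITION 3. *The truss of period $\varepsilon$ is the union of the images of the cell under the maps $P\mapsto\varepsilon(k+P)$, $k\in\mathbb Z^m$. The points $\varepsilon k$ are its principal nodes. For a placement $y$ of the truss we set $y_k(P)=\varepsilon^{-1}y(\varepsilon(k+P))$ and*

$$E_\varepsilon(y,V)=\varepsilon^m\sum_{k\in I_\varepsilon(V)}e_\varepsilon(y_k),\qquad I_\varepsilon(V)=\{k:B(\varepsilon k,\varepsilon r)\subset V\}.$$

*Here the balls are those of $\mathbb R^m$, and $r$ is a fixed number larger than $\sqrt m$ and than the diameter of the cell.*

As usual in truss models, bars may cross or overlap and no contact between them is taken into account. A cell may extend over several periods.

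We write $y_\varepsilon\to u$ if the function equal to $y_\varepsilon(\varepsilon k)$ on $\varepsilon(k+[0,1[^m)$ tends to $u$ in $L^1_{\rm loc}(V)$.

DEFINITION 4. *A cell synthesizes $\Psi$ if $E_\varepsilon(\cdot,V)$ $\Gamma$-converges to $F(\cdot,V)$ for every bounded Lipschitz domain $V$. That is, along any sequence $\varepsilon\to0$, $y_\varepsilon\to u$ implies $\liminf E_\varepsilon(y_\varepsilon,V)\ge F(u,V)$, and for every $u$ there are $y_\varepsilon\to u$ with $E_\varepsilon(y_\varepsilon,V)\to F(u,V)$.*

DEFINITION 5. *$\Psi$ is scale-concave if there exists $M\ge1$ such that, for every $\xi\in\Xi$,*

$$\lambda\mapsto\Psi(\lambda^{1/M}\star\xi)\quad\text{is concave on }]0,\infty[. \tag{1}$$

A nonnegative concave function on $]0,\infty[$ is nondecreasing. Hence (1) persists when $M$ increases, and we may take $M$ to be an integer.

EXAMPLE. The density $W(\xi_1)+\sum_{k\ge2}q_k(\xi_1;\xi_k)$, with $W\ge0$ and $q_k$ a positive quadratic form in $\xi_k$, satisfies (1) with $M=2N-2$.

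We use the following known results. The first three are in Chapter 2 of [18] and the last is in [19].

(T1) A set defined from semialgebraic sets by means of quantifiers, for instance a closure, is semialgebraic.

(T2) A closed semialgebraic set is a finite union of sets of the form $\{f_1\ge0,\dots,f_k\ge0\}$, with polynomials $f_i$.

(T3) If $f,g$ are continuous semialgebraic functions on a compact semialgebraic set and $g$ vanishes wherever $f$ does, then $|g|\le C|f|^\theta$ for some $C,\theta>0$.

(T4) If $\Phi(v,w)\in[0,\infty]$ is lower semicontinuous and convex in $w$, then $\int\Phi(v,w)$ on a bounded domain is sequentially lower semicontinuous for strong $L^1$ convergence of $v$ and weak $L^1$ convergence of $w$.

## 3. An Impossibility for Fixed Cells

THEOREM 1. *If a fixed cell synthesizes a continuous density $\Psi$, then $\Psi$ is scale-concave.*

*Proof.* Let $M\ge1$ be at least as large as all the exponents $\alpha_b$. For a placement $y$ of the truss of period $\varepsilon$, the map $y^\sigma(x)=y(\sigma x)/\sigma$ is a placement of the truss of period $\varepsilon/\sigma$. We have $I_{\varepsilon/\sigma}(V/\sigma)=I_\varepsilon(V)$ and $(y^\sigma)_k=y_k$. Therefore

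$$\sigma^mE_{\varepsilon/\sigma}(y^\sigma,V/\sigma)=\sum_b\sigma^{\alpha_b}E^b, \tag{2}$$

where $E^b\ge0$ is the contribution of the bars of type $b$ to $E_\varepsilon(y,V)$. The right-hand side is a concave function of $\lambda=\sigma^M$.

Let $u$ be smooth on $\overline V$, with $|\nabla u|<R$, and define $u^\sigma$ in the same way. Then $y_\varepsilon\to u$ if and only if $y_\varepsilon^\sigma\to u^\sigma$. Moreover

$$G(\sigma):=\sigma^mF(u^\sigma,V/\sigma)=\int_V\Psi(\sigma\star Ju)\,dx.$$

Suppose that $\sigma_0^M=t\sigma_1^M+(1-t)\sigma_2^M$ with $0<t<1$. Choose $y_\varepsilon\to u$ such that $y_\varepsilon^{\sigma_0}$ is a recovery sequence for $u^{\sigma_0}$. The concavity of (2), and the lower bound of Definition 4 applied at $\sigma_1$ and $\sigma_2$, give

$$G(\sigma_0)\ge tG(\sigma_1)+(1-t)G(\sigma_2).$$

Now take for $u$ a polynomial with $Ju(0)=\xi$, where $|\xi_1|<R$, and for $V$ a cube shrinking to the origin. Dividing by $|V|$ we obtain (1). The case $|\xi_1|=R$ follows by continuity. □

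COROLLARY 1. *Under the same hypothesis, $\Psi(\xi)\ge\Psi(\xi_1,0)$. If $\Psi$ is differentiable in $\xi'$, all the hyperstresses $\partial\Psi/\partial\xi_k$, $k\ge2$, vanish at $\xi'=0$.*

Indeed $\Psi(\sigma\star\xi)$ is nondecreasing in $\sigma$, and $\sigma\star\xi$ tends to $(\xi_1,0)$ as $\sigma\to0$.

*Remark.* Thus no fixed cell produces a term linear in a higher gradient. This excludes the coupling of the strain with its gradient. It also excludes the modulus of cohesion by which Mindlin [20] describes surface tension.

*Remark.* The proof uses only the form $e_\varepsilon(z)=\sum_b\varepsilon^{-\alpha_b}\varphi_b(z)$, with $\alpha_b\ge0$ and with $\varphi_b\ge0$ independent of $\varepsilon$. It applies without change to nonlinear, angular or prestressed springs. It also applies to periodic composites, for which $\varphi_b(z)$ is the integral of a stored energy $W_b(\nabla z)$ over one phase of the unit cube.

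## 4. Linkages. A Theorem Analogous to Kempe's Theorem

DEFINITION 6. *A linkage is a finite connected graph whose nodes are distinct points of $\mathbb R^d$ and which contains a base, that is, a set of pairwise joined nodes whose affine hull is $\mathbb R^d$. A configuration is a placement $z$ of the nodes which preserves the lengths of the bars. It is normalized if it fixes the base. Its displacement is $w(P)=z(P)-P$.*

Every configuration is the image of a normalized one under an isometry. The next statement is a variant of the universality theorems of [14]–[16]. We prove it in full because we need properties (b) and (c). The mechanisms employed are classical: the braced parallelogram and Peaucellier's inversor.

THEOREM 2. *Let $P_1,\dots,P_n$ be distinct points of $\mathbb R^d$, and let $S\subset(\mathbb R^d)^n$ be a compact semialgebraic set containing the origin. There is a linkage having the $P_i$ among its nodes such that:*

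(a) *in every normalized configuration, $(w(P_1),\dots,w(P_n))\in S$;*

(b) *every point of $S$ arises from a normalized configuration which depends continuously on it, the origin arising from the identity;*

(c) *the difference of two distinct nodes belongs to $\mathbb Z^m$ only if both are among the $P_i$.*

We shall use the following *elbow property*. If $a_1,a_2$ are linearly independent, every vector close to $a_1+a_2$ can be written as $a_1'+a_2'$ with $|a_i'|=|a_i|$. Here $a_i'$ depends continuously on the vector and equals $a_i$ at $a_1+a_2$. This follows from the implicit function theorem, since $a_1^\perp+a_2^\perp=\mathbb R^d$. The size of the neighbourhood scales with the size of the figure.

### 4.1. Reduction to two elementary relations

Consider relations between vectors of $\mathbb R^d$ of the two types

$$w''=w+w', \tag{3}$$

$$|w+\nu|=|\nu|\qquad(\nu\ne0\text{ given}). \tag{4}$$

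We call a closed relation $\mathcal R$, satisfied at the origin, *available* if for every $\rho>0$ there is a finite system of relations (3), (4), possibly with auxiliary unknowns, such that:

- the system implies $\mathcal R$;
- on the part of $\mathcal R$ of norm at most $\rho$, the system can be solved for the auxiliary unknowns by continuous functions vanishing at the origin.

A conjunction of available relations is available. An unknown may be treated as auxiliary whenever it can be chosen as a continuous function of the others, vanishing at the origin.

LEMMA 1. *Membership in $S$ is an available relation.*

*Proof. The inversor.* Let $e,f_1,\dots,f_{d-1}$ be an orthonormal basis and let $\Lambda>0$. Put

$$X=2\Lambda e+w,\qquad Y=4\Lambda e+w',\qquad X_i=3\Lambda e-\Lambda f_i+w_i,$$

and impose, for $i=1,\dots,d-1$,

$$|X_i|=|X+Y-X_i|=\sqrt{10}\,\Lambda,\qquad|X-X_i|=|Y-X_i|=\sqrt2\,\Lambda. \tag{5}$$

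These are relations (4) for integer combinations of the unknowns, and such combinations are formed by means of (3). We also require $w+w'-2w_i$ to be the sum of two vectors which satisfy (4) with $\nu=\Lambda e/4d$ and $\nu=\Lambda f_1/4d$ respectively.

Then $n_i=X+Y-2X_i$ lies within $\Lambda/d$ of $2\Lambda f_i$, so the $n_i$ are linearly independent. By (5), both $X+Y$ and $X-Y$ are orthogonal to every $n_i$. Hence $X$ and $Y$ are parallel. Moreover $X\cdot n_i=0$ gives $X\cdot Y=|X_i|^2-|X-X_i|^2=8\Lambda^2$. Thus the system implies

$$Y=8\Lambda^2X/|X|^2. \tag{6}$$

Conversely, suppose that (6) holds and that $|w|/\Lambda$ is smaller than a constant depending only on $d$. Let $f_i'$ be the normalized projection of $f_i$ on $X^\perp$. Then

$$X_i=\tfrac12(X+Y)-\big(2\Lambda^2-\tfrac14|X-Y|^2\big)^{1/2}f_i'$$

solves (5), and the elbow property provides the remaining unknowns.

*Linear relations.* Add the relation $|w+\Lambda e|=\Lambda$, that is, $|X|^2=2\Lambda X\cdot e$. Given (6), it is equivalent to $w'\cdot e=0$. Taking $\Lambda$ large, we see that membership in any hyperplane through the origin is available. So is membership in any linear subspace of $\mathbb R^d$.

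Let $(e_j)$ be the canonical basis, and represent a scalar $x$ by the vector $xe_1$. For $j\neq1$, the vector $xe_j$ is the only $v\in\mathbb Re_j$ with $(v-xe_1)\cdot(e_1+e_j)=0$. Hence the decomposition of a vector into its coordinates is available. The equation $x'=cx$ reads $(xe_1+x'e_2)\cdot(ce_1-e_2)=0$. Together with (3), this makes every homogeneous linear equation between scalars available.

*Products.* Use the inversor with $e=e_1$, $w=2xe_1$ and $w'=4x'e_1$. Then (6) becomes $x'=j(x)$, where $j(x)=-\Lambda x/(\Lambda+x)$. A direct computation gives

$$x^2=-\Lambda\,j\big(\tfrac12(j(x)+j(-x))\big).$$

If $|x|\le\rho$ and $\Lambda$ is large, the three arguments of $j$ are small compared with $\Lambda$. Hence $x'=x^2$ is available. By polarization products are available, and so is every polynomial equation satisfied at the origin.

*Conclusion.* By (T2), $S=\bigcup_j\bigcap_i\{f_{ij}\ge0\}$. Introduce scalar unknowns $s_{ij},t_{ij}$ and the equations

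$$f_{ij}=s_{ij}^2-t_{ij}^2,\qquad s_{ij}t_{ij}=0,\qquad\prod_j\sum_it_{ij}^2=0.$$

They imply membership in $S$. On $S$ they are solved by the square roots of the positive and negative parts of $f_{ij}$, which are continuous. After subtracting from these unknowns their values at the origin, we have polynomial equations satisfied at the origin. □

### 4.2. Realization by bars

*Proof of Theorem 2.* Consider a parallelogram with vertices $P$, $P+a$, $P+h$, $P+a+h$. Choose two vectors $a_1$ and $h_2$, the *elbows*, and set

$$a_0=h_0=0,\qquad a_2=a,\qquad h_4=h,\qquad h_1=\tfrac12h_2,\qquad h_3=\tfrac12(h_2+h_4).$$

The *translator* has the nodes $P_{ij}=P+a_i+h_j$, for $0\le i\le2$ and $0\le j\le4$. Its bars join $P_{ij}$ to $P_{i+1,j}$, and $P_{ij}$ to $P_{ij'}$ whenever $j\neq j'$ both lie in $\{0,1,2\}$ or both lie in $\{2,3,4\}$.

In any configuration, $z(P_{i1})$ is the midpoint of $z(P_{i0})$ and $z(P_{i2})$, by the case of equality in the triangle inequality. The three vectors $z(P_{i+1,j})-z(P_{ij})$, $j=0,1,2$, have the same length, and the second is the mean of the other two. They are therefore equal. The same holds for $j=2,3,4$. Hence

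$$w(P+a+h)-w(P+h)=w(P+a)-w(P). \tag{7}$$

Conversely, let the vertices have displacements satisfying (7), so that the sides become $a'$ and $h'$. If a side is unchanged, we keep its elbow. If a side is long compared with its variation, and its elbow is near the apex of an equilateral triangle built on it, the elbow property gives a new elbow. The formula $z(P_{ij})=z(P)+a_i'+h_j'$ then defines a configuration, which depends continuously on the data.

Now take the system of Lemma 1, with $\rho$ so large that the ball of radius $\rho$ contains $S$. Its continuous solution is bounded on $S$. We start from a base, from the nodes $P_i$, and from one new node for each auxiliary unknown. Each unknown is to be the displacement of its node. We use three constructions.

- To impose $w(P)=w(Q)$, we use a translator with $a=Q-P$ and with $h$ long, and we add $P+h$ and $Q+h$ to the base.
- For a relation (3), we use a translator on a new, large parallelogram, with $P$ in the base.
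- For a relation (4), we use a new bar from a node $P$ of the base to $P+\nu$.

In the last two cases, the moving vertices are tied by the first construction to the nodes of the unknowns concerned. The resulting graph is connected and satisfies (a) and (b).

It remains to obtain (c). The positions of the new figures, the sides $h$, the sides $a$ in the second construction, and the elbows can all be chosen in open sets. The difference of two nodes which are not both among the $P_i$ is either a nonconstant affine function of these choices or one of the vectors $\pm\nu$. Each $\nu$ is a fixed nonzero vector multiplied by one of the large numbers $\Lambda$. Generic choices therefore keep all these differences out of $\mathbb Z^m$. In particular the nodes are distinct. □

## 5. Representation Theorems

THEOREM 3. *An admissible density is synthesized by a fixed cell if and only if it is scale-concave.*

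THEOREM 4. *Every admissible density is synthesized by a tuned cell. For each $\varepsilon\le1$, the truss has a stress-free placement which leaves the principal nodes at rest.*

The necessity in Theorem 3 is Theorem 1. We prove the other assertions together.

### 5.1. Tangent majorants

In a mechanism of bounded reach, a spring with exponent zero stores a bounded energy. For this reason the tangent lines of (1) cannot be used as they stand.

LEMMA 2. *Let $\Psi$ be admissible and satisfy (1) with an integer $M$. There exist $K\ge1$ and a rational $\gamma\in\,]0,\frac12]$ with the following property. Put $\mathcal A=\{0,\gamma,2M\}$. For every $\xi\in\Xi$ there are numbers $A_\alpha\ge0$, $\alpha\in\mathcal A$, such that*

$$A_0\le4K,\qquad\sum_\alpha A_\alpha=\Psi(\xi),\qquad\Psi(\sigma\star\xi)\le\sum_\alpha A_\alpha\sigma^\alpha\quad\text{for all }\sigma>0. \tag{8}$$

*Proof.* Put $g(\sigma)=\Psi(\sigma\star\xi)$ and $E=g(1)$. By (H2) there is $K\ge1$, independent of $\xi$, such that

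$$g(\sigma)\le K(1+\sigma E)\quad(\sigma\le1),\qquad g(\sigma)\ge\frac{\sigma(E-K)}K-K\quad(\sigma\ge1). \tag{9}$$

A supporting line of (1) at $\lambda=1$ gives

$$g(\sigma)\le B_0+B_1\sigma^M,\qquad B_0,B_1\ge0,\qquad B_0+B_1=E. \tag{10}$$

If $E\le4K$, it suffices to use $\sigma^M\le\frac12(1+\sigma^{2M})$ in (10).

Let $E>4K$. By (9), $g(4K)\ge2E$, so (10) yields $B_1\ge(4K)^{-M}E$. Hence $s=B_1/(E-K)$ belongs to the interval $I=[(4K)^{-M},4/3]$, and

$$\frac{g(\sigma)-K}{E-K}\le1-s+s\sigma^M.$$

For $0\le\gamma\le\frac12$ define

$$\tau=\frac{sM-\gamma}{2M-\gamma},\qquad q(\sigma)=(1-\tau)\sigma^\gamma+\tau\sigma^{2M}.$$

When $\gamma$ is small we have $0<\tau\le2/3$ for all $s\in I$. The functions $q$ and $1-s+s\sigma^M$ have the same value and the same derivative at $\sigma=1$. Put $\sigma_1=(4K)^{-2}$. The quotient

$$\frac{q(\sigma)-(1-s+s\sigma^M)}{(\sigma^M-1)^2}$$

therefore extends to a continuous function of $(s,\gamma,\sigma)$ on the compact set $I\times[0,\frac12]\times[\sigma_1,+\infty]$. For $\gamma=0$ it equals $s/2$. We fix a small rational $\gamma>0$ for which it is positive for all $s$ and $\sigma$. This choice does not depend on $\xi$.

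For $\sigma\le\sigma_1$, inequality (9) gives

$$\frac{g(\sigma)-K}{E-K}\le\tfrac43K\sigma\le\tfrac13\sigma^{1/2}\le q(\sigma).$$

Thus $g\le K+(E-K)q$ on $]0,\infty[$, with equality at $\sigma=1$. This is (8). □

### 5.2. The cells

For a placement $z$ of the points $\beta\in\mathbb N^m$ with $|\beta|\le N$, let $\delta(z)=(\Delta^\beta z(0))$ be the jet of its forward differences. Together with $z(0)$, it determines $z$ at these points. If $D_\varepsilon^\beta$ denotes the forward difference quotients of step $\varepsilon$, the discrete jet of a placement of the truss is

$$J_\varepsilon y(k):=\big(D_\varepsilon^\beta y(\varepsilon k)\big)_\beta=\varepsilon^{-1}\star\delta(y_k).$$

We apply Theorem 2 to these points $\beta$ and to a few pairs $(P,Q)$, chosen so that no difference involving one of the added points lies in $\mathbb Z^m$. A pair *has extension* $t$ if $w(P)=0$ and $w(Q)=t(Q-P)$. In both cases below we require

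$$w(0)=0,\qquad\delta:=\delta(\mathrm{id}+w)\in\Xi,\qquad|\delta'|\le1, \tag{11}$$

and we require each pair to have an extension in $[0,1]$.

*The fixed cell.* Put $L=4K+1$. We take three pairs, with extensions $t_\alpha$, $\alpha\in\mathcal A$. The set $S$ is defined by the preceding requirements and by

$$\Psi(\sigma\star\delta)\le L\sum_\alpha\sigma^\alpha t_\alpha^2\qquad\text{for all }\sigma>0. \tag{12}$$

The pair of index $\alpha$ is joined by a bar with coefficient $L$ and exponent $\alpha$.

*The tuned cell.* We take two pairs, with extensions $s$ and $t$. The set $S$ is the closure of the set defined by the preceding requirements and by

$$t>0,\qquad t\,\Psi(t^{-1}\star\delta)\le s^2. \tag{13}$$

By continuity, (13) holds at every point of $S$ where $t>0$. The first pair is joined by a bar with coefficient $1$ and exponent $1$. The second is joined by the tuned bar, with coefficient $1$ and exponent $\alpha_*$. In this case we put $M=1$ in what follows.

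In both cases $S$ is compact. It is semialgebraic by (T1) and contains the origin by (H1). The cell consists of the linkage of Theorem 2 and of the added bars. The bars of the linkage have coefficient $1$ and exponent $\alpha_*$, to be chosen below. We call *springs* the added bars other than the tuned one.

By property (c), different translates of the cell share only principal nodes. In the tuned case, the point of $S$ with $\delta=J\iota$, $s=0$, $t=\varepsilon$ gives the stress-free placement announced in Theorem 4.

LEMMA 3. *One can choose $\alpha_*\ge m+2N$ so that the following holds for small $\varepsilon$. If $e_\varepsilon(z)\le\varepsilon^{-m-N}$, there is $\xi\in\Xi$ with*

$$|\xi-\varepsilon^{-1}\star\delta(z)|\le\varepsilon,\qquad\Psi(\xi)\le e_\varepsilon(z)+\varepsilon.$$

*Proof.* We may assume $z(0)=0$. Let $f(z)$ be the sum of the squared strains of the bars of the linkage. Then $f(z)\le\varepsilon^{\alpha_*-m-N}\le1$. Since the linkage is connected, $z$ lies in a compact ball independent of $\varepsilon$ and $\alpha_*$.

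We apply (T3) on this ball to $f$ and to the distance from the zero set of $f$. It gives a configuration $\bar z$ with $|z-\bar z|\le Cf(z)^\theta$, where $C$ and $\theta$ do not depend on $\alpha_*$. Put $n=2M+N+3$ and choose $\alpha_*$ so large that

$$|z-\bar z|\le C\varepsilon^n,$$

and that the strain of the tuned bar, if there is one, is at most $\varepsilon^n$. The strains of the springs are bounded. Hence their energies in $z$ and in $\bar z$ differ by $O(\varepsilon^{n-2M})$.

Up to an isometry, which does not affect $\Psi$, the configuration $\bar z$ is normalized and corresponds to a point of $S$.

For the fixed cell, take $\xi=\varepsilon^{-1}\star\delta(\bar z)$. Inequality (12) with $\sigma=1/\varepsilon$ says that $\Psi(\xi)$ is at most the energy of the springs in $\bar z$.

For the tuned cell, we have $t=\varepsilon+O(\varepsilon^n)$. Take $\xi=t^{-1}\star\delta(\bar z)$. By (13),

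$$\Psi(\xi)\le s^2/t=s^2/\varepsilon+O(\varepsilon^{n-2}),$$

and $s^2/\varepsilon$ is the energy of the spring in $\bar z$.

In both cases $\xi-\varepsilon^{-1}\star\delta(z)=O(\varepsilon^{n-N})$. All the errors are smaller than $\varepsilon$ when $\varepsilon$ is small. □

LEMMA 4. *Let $\mathcal K\subset\Xi$ be compact and let $0<\eta\le1$. For small $\varepsilon$ there is a continuous map $\xi\mapsto z_\xi$, from $\mathcal K$ to the placements of the cell, such that*

$$z_\xi(0)=0,\qquad\delta(z_\xi)=\varepsilon\star\xi,\qquad\Psi(\xi)\le e_\varepsilon(z_\xi)\le\Psi(\xi)+3\eta.$$

*Proof.* For small $\varepsilon$, the jet $\delta=\varepsilon\star\xi$ satisfies (11). For the tuned cell, take $t=\varepsilon$ and $s=(\varepsilon\Psi(\xi))^{1/2}$, and apply Theorem 2(b).

For the fixed cell, let $\bar\xi\in\mathcal K$. Take the coefficients given by Lemma 2 at $\bar\xi$, and add $\eta$ to $A_0$ and to $A_{2M}$. The last inequality in (8) then holds for all $\xi\in\mathcal K$ near $\bar\xi$. For bounded $\sigma$ this follows from uniform continuity. For large $\sigma$ it follows from (10), which gives

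$$\Psi(\sigma\star\xi)\le\sigma^M\Psi(\xi)\le\eta\sigma^{2M}.$$

A partition of unity now yields continuous functions $A_\alpha(\xi)\ge0$ on $\mathcal K$ which satisfy that inequality, with $A_0\le L$ and $\sum_\alpha A_\alpha\le\Psi(\xi)+3\eta$. Put

$$t_\alpha=\big(\varepsilon^\alpha A_\alpha(\xi)/L\big)^{1/2}.$$

These numbers lie in $[0,1]$ for small $\varepsilon$. They satisfy (12), because $\sigma\star\delta=(\sigma\varepsilon)\star\xi$. Theorem 2(b) gives a configuration, and its energy is $\sum_\alpha A_\alpha(\xi)\ge\Psi(\xi)$. □

### 5.3. Passage to the limit

*Proof of Theorems 3 and 4. Lower bound.* Let $y_\varepsilon\to u$ with $E_\varepsilon(y_\varepsilon,V)\le C$. Every cell has energy at most $C\varepsilon^{-m}$, so Lemma 3 applies. It gives a step function $\xi^\varepsilon$ with values in $\Xi$, within $\varepsilon$ of the step function $J_\varepsilon y_\varepsilon$. For every open $V'\Subset V$ and small $\varepsilon$,

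$$\int_{V'}\Psi(\xi^\varepsilon)\,dx\le E_\varepsilon(y_\varepsilon,V)+\varepsilon|V|. \tag{14}$$

By (H2), $J_\varepsilon y_\varepsilon$ is bounded in $L^p(V')$, with a bound independent of $V'$. Summation by parts against test functions shows that its weak limit is $Ju$. Hence $u\in W^{N,p}(V)$ and $|\nabla u|\le R$.

The differences of order less than $N$ have discrete gradients bounded in $L^p_{\rm loc}$. They are therefore bounded in $BV_{\rm loc}$ and converge strongly in $L^1_{\rm loc}$. We apply (T4) to (14), with $\Psi$ extended by $+\infty$ outside $\Xi$, and let $V'$ increase to $V$. This gives $F(u,V)\le\liminf E_\varepsilon(y_\varepsilon,V)$.

*Upper bound.* Suppose first that $u$ is smooth on $\overline V$, with $|\nabla u|<R$. Set $y=u$ at the principal nodes of the cells of $I_\varepsilon(V)$. Then $J_\varepsilon y(k)-Ju(\varepsilon k)$ tends to zero uniformly, and these jets remain in a compact subset of $\Xi$. In the cell of index $k$ put

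$$y(\varepsilon(k+P))=u(\varepsilon k)+\varepsilon z_\xi(P),\qquad\xi=J_\varepsilon y(k),$$

with $z_\xi$ given by Lemma 4. The definitions agree at the shared nodes. Convergence of Riemann sums gives

$$\limsup E_\varepsilon(y,V)\le F(u,V)+3\eta|V|.$$

Now let $u$ be any map with $F(u,V)<\infty$. It is uniformly continuous. We use the standard approximation on a Lipschitz domain: local translates of $u$ are mollified, giving maps $u_i$, which are glued by a partition of unity $(\phi_i)$. The approximants are smooth on $\overline V$ and converge to $u$ in $W^{N,p}(V)$. Their gradients

$$\sum_i\phi_i\nabla u_i+\sum_i(u_i-u)\otimes\nabla\phi_i$$

have norm at most $R+o(1)$. After multiplication by factors tending to $1$, they have norm less than $R$. Their energies converge to $F(u,V)$ by (H2) and dominated convergence. A diagonal argument, with $\eta\to0$, completes the proof. □

*Remark.* The construction does not rely on jumps between configurations. Let $u_t$ be a continuous path in $C^N(\overline V)$ with $|\nabla u_t|<R$. By Lemma 4, the truss can follow it along a continuous path of placements whose energy is uniformly close to $F(u_t,V)$. If $u_0=\iota$, this path can start from the stress-free placement: for the fixed cell one first lets the $t_\alpha$ grow linearly from zero.

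*Remark.* By Theorem 3 and the last remark of Section 3, any admissible density obtained from a fixed cell of nonlinear springs or of hyperelastic phases, with the scalings considered there, is also obtained from a fixed cell of Hookean bars.

## 6. Edge Forces and Double Forces

### 6.1. Second gradient materials

Let $N=2$, $m=d=3$, and let $\Psi$ and $u$ be smooth, with $|\nabla u|<R$. Integration by parts in the first variation of $F(\cdot,V)$ gives contact actions of the form found in Theorems 7–9 of [1], referred to the reference configuration, with hyperstress $\mathsf C=\partial\Psi/\partial\xi_2$. In the notation of [1], the double force on a face and the force on an edge are

$$G=(\mathsf C.n).n,\qquad\mathcal F=(\mathsf C.n_1).\nu_1+(\mathsf C.n_2).\nu_2.$$

Since $\mathsf C$ is symmetric in its last two indices, these actions vanish on all cuts if and only if $\mathsf C=0$. The next theorem, valid for all $m$ and $d$, therefore characterizes fixed cells in terms of contact actions.

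THEOREM 5. *Let $N=2$. Let $\Psi$ be admissible, of class $C^2$ in $\xi_2$, and complete in the sense that, as quadratic forms,*

$$c(1+|\xi_2|)^{p-2}\le\frac{\partial^2\Psi}{\partial\xi_2^2}\le C(1+|\xi_2|)^{p-2}.$$

*Then $\Psi$ is synthesized by a fixed cell if and only if its hyperstress vanishes whenever $\xi_2=0$.*

*Proof.* The condition is necessary by Corollary 1. Assume it, and put $g(\sigma)=\Psi(\xi_1,\sigma\xi_2)$. Then $g'(0)=0$ and $g''\ge0$. For $\sigma/2\le t\le\sigma$, the hypothesis gives $g''(t)\ge c'g''(\sigma)$, with $c'>0$ independent of $\xi$ and $\sigma$. Hence $g'(\sigma)\ge\frac12c'\sigma g''(\sigma)$. So

$$\sigma g''(\sigma)\le(M-1)g'(\sigma),\qquad M=1+2/c'.$$

This inequality is (1), and Theorem 3 applies. □

*Remark.* In particular, a fixed cell synthesizes every admissible density $W(\nabla u)+q(\nabla u;\nabla^2u)$ with $q$ a positive definite quadratic form in $\nabla^2u$. For $m=d=2$ this gives complete plane continua in the sense of [11]. Our cell is not the one proposed there.

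### 6.2. Convergence of equilibria

Let $V$ be a rectangular box. Put $n_0=N-1$ if $p>m$, and $n_0=0$ otherwise. For $|\beta|\le n_0$, let $\mu_\beta^\varepsilon$ be vector measures carried by $\varepsilon I_\varepsilon(V)$, which converge weakly\* to measures $\mu_\beta$ on $\overline V$. Assume that $\mu_0^\varepsilon$ has zero resultant. Set

$$\mathcal P_\varepsilon(y)=\sum_{|\beta|\le n_0}\int D_\varepsilon^\beta y\cdot d\mu_\beta^\varepsilon,\qquad\mathcal P(u)=\sum_{|\beta|\le n_0}\int\partial^\beta u\cdot d\mu_\beta.$$

The functional $\mathcal P_\varepsilon$ is the work of ordinary forces applied to principal nodes. The limit $\mathcal P$ may contain forces on the faces, edges and vertices of $V$ and, if $p>m$, double and higher forces. A double force arises from opposite forces on neighbouring nodes, with densities of order $1/\varepsilon$. This is a discrete form of the example in Section 4.2 of [1].

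THEOREM 6. *For the cells of Section 5,*

$$\inf\big(E_\varepsilon(\cdot,V)-\mathcal P_\varepsilon\big)\longrightarrow\min\big(F(\cdot,V)-\mathcal P\big).$$

*Up to translations, every sequence of placements attaining the infima to within $o(1)$ has a subsequence which converges to a minimizer.*

*Proof.* The stress-free placement shows that the infima are bounded above. Let $y$ satisfy $E-\mathcal P_\varepsilon(y)\le C$, where $E=E_\varepsilon(y,V)$. Translate $y$ so that it vanishes at one point of the discrete box $\varepsilon I_\varepsilon(V)$.

Since $\alpha_*\ge m+2N$, every bar of the linkages has strain at most $\varepsilon^N\sqrt E$. Hence $|\delta(y_k)|\le C(1+\varepsilon^N\sqrt E)$, and

$$|\mathcal P_\varepsilon(y)|\le C\varepsilon^{2-N}(1+\varepsilon^N\sqrt E).$$

It follows that $E\le C\varepsilon^{2-N}$, so Lemma 3 applies to every cell. The first difference quotients are then bounded by $R+1$, and

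$$\varepsilon^m\sum_k|J_\varepsilon y(k)|^p\le C(1+E).$$

Consider the multilinear interpolants of $D_\varepsilon^\beta y$, $|\beta|\le n_0$, on the discrete box. They are bounded in a Hölder norm by $C(1+E)^{1/p}$. This follows from Morrey's inequality if $p>m$, and from the bound on the first differences otherwise. Thus $|\mathcal P_\varepsilon(y)|\le C(1+E)^{1/p}$, and $E$ is bounded.

By the Arzelà–Ascoli theorem, along a subsequence $y_\varepsilon\to u$ and $\mathcal P_\varepsilon(y_\varepsilon)\to\mathcal P(u)$. The same argument shows that $\mathcal P_\varepsilon$ converges to $\mathcal P$ along recovery sequences. The two bounds of Definition 4 give the result. □

## 7. Conclusions

Within the admissible class, the repetition of one cell produces exactly the scale-concave densities. Edge forces and double forces can thus be obtained from pivots and Hookean bars, in large deformations and with a prescribed law. For complete second gradient materials there is a single restriction: a fixed cell cannot transmit these actions in a homogeneous deformation. Cohesion, or a coupling between the strain and its gradient, requires more than a scaling of the stiffnesses, and one length depending on the period is enough.

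Our cells prove existence and are far from economical. We have not estimated their number of bars or the exponent $\alpha_*$, and we have not excluded collisions between bars. We proved the convergence of energies and of global minimizers, but not that of the forces in individual bars or of all critical points.

The necessary condition holds for every continuous density, while the construction uses (H2) and (H3). It remains to treat densities which are only quasiconvex in the highest gradient or which contain internal constraints, and to decide whether a finite cell can produce a density that is not semialgebraic.

## References

1. F. dell'Isola and P. Seppecher, Edge contact forces and quasi-balanced power, *Meccanica* 32 (1997) 33–52; arXiv:1007.1450.
2. W. Noll and E. G. Virga, On edge interactions and surface tension, *Arch. Rational Mech. Anal.* 111 (1990) 1–31.
3. P. Germain, La méthode des puissances virtuelles en mécanique des milieux continus. Première partie: théorie du second gradient, *J. Mécanique* 12 (1973) 235–274.
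4. F. dell'Isola, P. Seppecher and A. Madeo, How contact interactions may depend on the shape of Cauchy cuts in Nth gradient continua: approach "à la D'Alembert", *Z. Angew. Math. Phys.* 63 (2012) 1119–1141.
5. F. dell'Isola, A. Madeo and P. Seppecher, Cauchy tetrahedron argument applied to higher contact interactions, *Arch. Rational Mech. Anal.* 219 (2016) 1305–1341.
6. J.-J. Alibert, P. Seppecher and F. dell'Isola, Truss modular beams with deformation energy depending on higher displacement gradients, *Math. Mech. Solids* 8 (2003) 51–73.
7. M. Camar-Eddine and P. Seppecher, Determination of the closure of the set of elasticity functionals, *Arch. Rational Mech. Anal.* 170 (2003) 211–245.
8. H. Abdoul-Anziz and P. Seppecher, Strain gradient and generalized continua obtained by homogenizing frame lattices, *Math. Mech. Complex Syst.* 6 (2018) 213–250.
9. H. Abdoul-Anziz, P. Seppecher and C. Bellis, Homogenization of frame lattices leading to second gradient models coupling classical strain and strain-gradient terms, *Math. Mech. Solids* 24 (2019) 3976–3999.
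10. J.-J. Alibert and A. Della Corte, Homogenization of nonlinear inextensible pantographic structures by Γ-convergence, *Math. Mech. Complex Syst.* 7 (2019) 1–24.
11. C. Rodriguez, E. Barchiesi, S. R. Eugster, I. Giorgio and F. dell'Isola, On the synthesis of complete two-dimensional second-gradient continua: tri-pantographic fabrics, arXiv:2608.05524 (2026).
12. R. S. Hallyburton, I. Giorgio and C. Rodriguez, One-dimensional second-gradient elasticity: pantograph-inspired energies and solitary waves, arXiv:2610.36198 (2026).
13. A. B. Kempe, On a general method of describing plane curves of the nth degree by linkwork, *Proc. London Math. Soc.* 7 (1876) 213–216.
14. M. Kapovich and J. J. Millson, Universality theorems for configuration spaces of planar linkages, *Topology* 41 (2002) 1051–1107.
15. H. C. King, Configuration spaces of linkages in $\mathbb R^n$, preprint (1998).
16. T. G. Abbott, *Generalizations of Kempe's Universality Theorem*, Master's thesis, MIT, 2008.
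17. G. W. Milton, Complete characterization of the macroscopic deformations of periodic unimode metamaterials of rigid bars and pivots, *J. Mech. Phys. Solids* 61 (2013) 1543–1560.
18. J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
19. A. D. Ioffe, On lower semicontinuity of integral functionals. I, *SIAM J. Control Optim.* 15 (1977) 521–538.
20. R. D. Mindlin, Second gradient of strain and surface-tension in linear elasticity, *Int. J. Solids Struct.* 1 (1965) 417–438.
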